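\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}{Question}

\title{A stability theorem for Wilf's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Lambda$ be a numerical semigroup with minimal generators
  $m = g_1 < \cdots < g_e$ and conductor $c$, and let $c'$ count its
  elements below $c$. Wilf asked whether $c \le ec'$, and Zhai proved
  this up to an error smaller than $em/2$. We show that small
  generators need not be counted: if $e > 5000k$ and
  $c \ge 1.02\,k g_k$, then
  \[ c \le (e - k + 1)\,c' + \frac{em}{2}, \]
  and the coefficient $e - k + 1$ is best possible. We also prove a
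  stability theorem. If Zhai's inequality is an equality with $e - D$
  in place of $e$, and $e > 5000(D+2)$, then all but $3D + 1$ of the
  generators agree to within a relative error $O((D+1)/e)$, and their
  median is at least $0.99\,c/(D+1)$.
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is an additive submonoid $\Lambda$ of
$\bb{N} = \{0,1,2,\ldots\}$ with finite complement. We always assume
$\Lambda \ne \bb{N}$, and we list the minimal generators of $\Lambda$
as $g_1 < g_2 < \cdots < g_e$. Their number $e$ is the
\emph{embedding dimension}, and $m = g_1$ is the
\emph{multiplicity}. The \emph{conductor} $c$ is the least integer
with $c + \bb{N} \subset \Lambda$, and we put
$c' = |\Lambda \cap [0,c)|$. The following statement goes back to a
question in \cite{Wilf}.

\begin{conj}[Wilf]
  Every numerical semigroup satisfies $c \le ec'$.
\end{conj}

Equality holds when $e = 2$, and also for the semigroups
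\begin{equation} \label{eq: family}
  \langle m,\ qm+1,\ qm+2,\ \ldots,\ qm+m-1 \rangle, \qquad q \ge 1.
\end{equation}
Moscariello and Sammartano \cite{MS} asked whether there are any other
equality cases. In the family \eqref{eq: family} with $q$ large, every
generator other than $m$ is close to $c$.

The conjecture is known for $e \le 3$ \cite{FGH}, for $c \le 3m$
\cite{EliahouMacaulay}, for $3e \ge m$ \cite{EliahouGraph}, and for
genus at most $100$ \cite{DEF}. Svoray \cite{Svoray} recently proved
it for $e = 4$ and showed that it has at most finitely many
exceptions. Our starting point is an earlier general bound of Zhai
\cite{Zhai}. Define $Q = c + m - 1$, and define the \emph{defect}
$D$ of $\Lambda$ to be the real number for which
\begin{equation} \label{eq: defect}
  Q = (e - D)\left( c' + \frac{m-1}{2} \right).
\end{equation}
Theorem 1 of \cite{Zhai} states that $D \ge 0$. When $c'$ is much
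larger than $m$, the ratio $c/c'$ is close to $e - D$, so $D$ is the
number of generators that Wilf's inequality has to spare.

Zhai asked how far a numerical semigroup must deviate from equality,
and whether there are larger families of near-equality cases than
\eqref{eq: family}. As a test, he asked for the limit as
$M \to \infty$ of the infimum $F(M,e)$ of $c'/c$ over semigroups with
embedding dimension $e$ and multiplicity greater than $M$. Svoray
\cite[Theorem C]{Svoray} showed that the limit is $\sqrt{2} - 1$ for
$e = 3$, and that in general it lies between $1/e + \Omega(e^{-4})$
and $1/(1 + \sqrt{e-1})$.

This paper does not settle the remaining cases of Wilf's
conjecture. It addresses Zhai's questions, in large embedding
dimension. The first result says that each small generator other than
$m$ contributes a full unit to the defect.

\begin{thm} \label{thm: main}
  Let $k \ge 2$ be an integer, and let $\Lambda$ be a numerical
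  semigroup with $e > 5000k$. Then
  \[ D + 1 \ge \min \left\{ k,\ \left(1 - \frac{60k}{e}\right)
     \frac{Q}{g_k} \right\}. \]
  In particular, if $Q \ge 1.02\,k g_k$, then Zhai's inequality holds
  with $e - k + 1$ in place of $e$:
  \[ c' \ge \frac{c}{e-k+1} - \frac{(m-1)(e-k-1)}{2(e-k+1)}. \]
\end{thm}

No assumption is made on $g_{k+1}, \ldots, g_e$, and $k$ may be as
large as a fixed fraction of $e$. In the latter case the theorem
improves Wilf's coefficient by a constant factor.

The second result describes the generators of every semigroup with
small defect. Throughout, $g = g_{\lfloor e/2 \rfloor + 1}$ denotes
the \emph{median generator}.

\begin{thm} \label{thm: stability}
  Suppose that $e > 5000(D+2)$. Then
  \[ g \ge \frac{0.99\,Q}{D+1}, \]
  and all but at most $3D + 1$ of the minimal generators $g_j$ satisfy
  \[ |g_j - g| \le \frac{10(D+2)}{e}\, g. \]
\end{thm}

For example, if $c \ge (1-\epsilon)ec'$ and $c' \ge m/\epsilon$, then
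$D \le 2\epsilon e$. For small $\epsilon$ and $e \ge 1/\epsilon$, all
but $O(\epsilon e)$ of the generators are then equal up to a factor
$1 + O(\epsilon)$, as they are in \eqref{eq: family}.

The third result shows that the coefficient in Theorem \ref{thm: main}
is optimal for every $k$ in its range, and spells out the case $k=2$.

\begin{thm} \label{thm: asymptotic}
  \begin{enumerate}
  \item[(a)] Fix $k \ge 2$ and $e > 5000k$. Along any sequence of
    numerical semigroups of embedding dimension $e$ with
    $g_k/c \to 0$,
    \[ \liminf \frac{c'}{c} \ge \frac{1}{e-k+1}, \]
    and there is such a sequence with $c'/c \to 1/(e-k+1)$.
  \item[(b)] Let $e > 10000$. If $m > e$ then $D \ge 1 - 240/e$, and
    if $m > e(e+1)/2$ then $D \ge 1$. Moreover,
    $\lim_{M \to \infty} F(M,e) = 1/(e-1)$.
  \end{enumerate}
\end{thm}

Section \ref{sec: apery} expresses the defect in terms of the Ap\'ery
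set. Section \ref{sec: bounds} proves three inequalities for the
corresponding subset of $\bb{Z}^d$, and Section \ref{sec: proofs}
deduces the theorems from them. Section \ref{sec: conclusions}
discusses the limits of the method and a question that it leaves open.

\section{Ap\'ery sets} \label{sec: apery}

The \emph{Ap\'ery set} of $\Lambda$ consists of the least element of
$\Lambda$ in each residue class modulo $m$ (see
\cite{RosalesSanchez}). Its largest element is $Q$. Put $d = e - 1$,
index the coordinates of $\bb{Z}^d$ by $2, \ldots, e$, and write
$u_2, \ldots, u_e$ for the unit vectors. The \emph{weight} of
$x \in \bb{Z}^d$ is $w(x) = \sum_j x_j g_j$. The next lemma is
contained in \cite{Zhai}; we include its proof for completeness.

\begin{lem} \label{lem: diagram}
  There is a set $\Delta \subset \bb{N}^d$ which $w$ maps bijectively
  onto the Ap\'ery set, and which contains every $y \in \bb{N}^d$ with
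  $y \le x$ coordinatewise for some $x \in \Delta$. Moreover,
  \[ \frac{1}{m} \sum_{x \in \Delta} (Q - w(x)) = c' + \frac{m-1}{2}. \]
\end{lem}
\begin{proof}
  No factorization of an Ap\'ery element uses $m$, so each such
  element is the weight of a vector in $\bb{N}^d$. Let $\Delta$
  consist of the lexicographically least such vectors. Suppose that
  $0 \le y \le x \in \Delta$. If $w(y) - m$ were in $\Lambda$, then
  $w(x) - m$ would be too, so $w(y)$ is an Ap\'ery element. If some
  $y' \in \bb{N}^d$ of the same weight preceded $y$, then
  $x - y + y'$ would precede $x$. Hence $y \in \Delta$.

  The residue class of $w(x)$ contains $\lfloor (Q - w(x))/m \rfloor$
  elements of $\Lambda$ below $c$. The remainders of the numbers
  $Q - w(x)$ modulo $m$ are $0, 1, \ldots, m-1$ in some order, and
  summing over $\Delta$ gives the formula.
\end{proof}

We write $\E$ and $\Prob$ for expectation and probability with respect
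to a uniformly random $x \in \Delta$. Define
\[ V(x) = Q - w(x) \ge 0, \qquad \mu = \E V = c' + \frac{m-1}{2}. \]
For $x \in \Delta$, let $\tau_j x$ be the last point of $\Delta$ in the
sequence $x, x + u_j, x + 2u_j, \ldots$, and put
\[ T_j = \E\, V(\tau_j x) \ge 0. \]
Summation along coordinate lines is the idea behind Zhai's
inequality. We use it in the following form; compare
\cite[Lemma 2.6]{Svoray}.

\begin{lem} \label{lem: lines}
  For every function $f \colon \Delta \to [0,\infty)$ and every $j$,
  \begin{equation} \label{eq: lines}
    \E \big[ x_j ( f(x - u_j) - f(x) ) \big]
    = \E f(x) - \E f(\tau_j x) \le \E f(x),
  \end{equation}
  where terms with $x_j = 0$ are read as zero. Consequently,
  \begin{equation} \label{eq: T}
    g_j\, \E x_j = \mu - T_j \qquad \text{and} \qquad
    \sum_{j=2}^e T_j = D\mu.
  \end{equation}
\end{lem}
\begin{proof}
  The set $\Delta$ is a disjoint union of segments
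  $y, y + u_j, \ldots, y + Lu_j$ with $y_j = 0$. If $f_0, \ldots, f_L$
  are the values of $f$ on such a segment, then
  \[ \sum_{i=1}^L i (f_{i-1} - f_i) = \sum_{i=0}^L f_i - (L+1) f_L. \]
  Adding over the segments gives \eqref{eq: lines}. The choice $f = V$
  gives the first formula in \eqref{eq: T}. Summing it over $j$ gives
  $Q - \mu = d\mu - \sum_j T_j$, and the second formula follows from
  \eqref{eq: defect}.
\end{proof}

In particular $D \ge 0$, that is, $Q \le e\mu$. Note also that
$V(x) < g_j$ forces $\tau_j x = x$. Hence
\begin{equation} \label{eq: shallow}
  T_j \ge \E \big[ V \, \mathbf{1}_{V < g_j} \big].
\end{equation}

\section{Three bounds on subsets of $\bb{Z}^d$} \label{sec: bounds}

The first two bounds use only the fact that $\Delta$ is closed
downwards. The first one handles the case where $g_k$ is noticeably
smaller than many other generators.

\begin{lem} \label{lem: separated}
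  Let $2 \le k < e$. If
  \[ \sum_{j > k} \frac{1 - g_k/g_j}{k - 1 + 2Q/g_j} \ge 1, \]
  then $D \ge k - 1$.
\end{lem}
\begin{proof}
  Let $Y(x) = \sum_{i=2}^k g_i x_i$, so that $0 \le Y \le Q$ on
  $\Delta$. Fix $j > k$, and let $r(x) \in [0, g_j)$ be the remainder
  of $V(x)$ modulo $g_j$. The number $V(\tau_j x)$ is non-negative and
  congruent to $V(x)$ modulo $g_j$, so $T_j \ge \E r$.

  Put $\phi(v) = v(1 - v/g_j)$ and $f(x) = \phi(r(x))$. Then
  $0 \le f \le r$. Suppose that $2 \le i \le k$ and $x_i \ge 1$. We
  claim that $f(x - u_i) \ge \phi(r(x) + g_i)$. Indeed, the two sides
  are equal if $r(x) + g_i < g_j$, and otherwise the right side is at
  most zero. Therefore
  \[ f(x - u_i) - f(x) \ge g_i \left( 1 - \frac{2r(x) + g_i}{g_j} \right)
     \ge g_i \left( 1 - \frac{g_k}{g_j} - \frac{2r(x)}{g_j} \right). \]
  Applying \eqref{eq: lines} in the directions $i = 2, \ldots, k$ and
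  adding, we obtain
  \[ (k-1)\, \E r \ge \left( 1 - \frac{g_k}{g_j} \right) \E Y
     - \frac{2Q}{g_j}\, \E r. \]
  Thus $T_j$ is at least $\E Y$ times the $j$th term of the sum in the
  hypothesis. By \eqref{eq: T},
  \[ \sum_{j > k} T_j \ge \E Y = (k-1)\mu - \sum_{i=2}^k T_i, \]
  which says that $D\mu \ge (k-1)\mu$.
\end{proof}

The second bound limits the contribution of large values of $V$ to
$\mu$. Among the indices $2, \ldots, e$, at least $d/2$ satisfy
$g_j \le g$ and at least $d/2$ satisfy $g_j \ge g$.

\begin{lem} \label{lem: truncation}
  For every real $b \ge g$,
  \[ \E \min(V, b) \ge \mu \left( 1 - \frac{2(D + Q/b)}{d} \right). \]
\end{lem}
\begin{proof}
  Let $f = \min(V,b)$ and $J = \{ j \ge 2 \mid g_j \le g \}$. For
  $j \in J$ and $x_j \ge 1$, both $g_j$ and $b - f(x)$ lie in $[0,b]$,
  so
  \[ f(x - u_j) - f(x) = \min(g_j,\ b - f(x))
     \ge g_j \left( 1 - \frac{f(x)}{b} \right). \]
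  Sum \eqref{eq: lines} over $j \in J$. Using $w \le Q$,
  $\E f \le \mu$ and \eqref{eq: T}, we get
  \[ |J|\, \E f \ge \sum_{j \in J} g_j\, \E x_j - \frac{Q}{b}\, \E f
     \ge |J| \mu - D\mu - \frac{Q}{b}\, \mu. \]
  Since $|J| \ge d/2$, the lemma follows.
\end{proof}

The third bound uses the fact that $\Delta$ represents each residue
class exactly once. It refines the collision count in
\cite[Lemma 2.7]{Svoray}. We allow steps of any length, and we
separate the collisions into two kinds. When $Q/\delta$ is small
compared with $s$, this saves a factor of two, which is needed for the
term $Q/g_k$ in Theorem \ref{thm: main}.

\begin{lem} \label{lem: collisions}
  Let $t, \delta > 0$, let $G \subset \{2, \ldots, e\}$ have $s$
  elements, and for $j \in G$ let $\ell_j$ be a positive integer with
  $\ell_j g_j \ge \delta$. Put
  \[ p = \Prob( t \le V < t + \delta ), \qquad
     \beta = \sum_{j \in G}
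     \Prob\big( V(x) \ge t,\ x + \ell_j u_j \notin \Delta \big). \]
  Then
  \[ sp\,(sp - 1) \le \big( s + \min(s, Q/\delta) \big)\, \beta. \]
\end{lem}
\begin{proof}
  We may assume $sp \ge 1$. For $z \in \bb{Z}^d$, let $[z]$ be the
  point of $\Delta$ whose weight is congruent to $w(z)$ modulo
  $m$. Let $A$ and $B$ be the subsets of $\Delta$ on which $V \ge t$
  and $V \ge t + \delta$, respectively. Call $(y,j) \in A \times G$
  \emph{blocked} if $y + \ell_j u_j \notin \Delta$. There are $m\beta$
  blocked pairs.

  For $x \in \Delta \setminus B$, let $I(x)$ be the set of $i \in G$
  with $[x + \ell_i u_i] \in A$, and for $x \in B$ let $I(x)$ be
  empty. Each map $x \mapsto [x + \ell_i u_i]$ permutes $\Delta$, so
  each $i \in G$ lies in $I(x)$ for at least $|A| - |B| = mp$ points
  $x$. Hence $\E |I(x)| \ge sp$. By convexity, there are at least
  $m \cdot sp(sp - 1)$ triples $(x,i,j)$ in which $i$ and $j$ are
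  distinct elements of $I(x)$.

  Given such a triple, put $y = [x + \ell_i u_i]$ and
  $y' = [x + \ell_j u_j]$. The weights of $y + \ell_j u_j$ and
  $y' + \ell_i u_i$ are congruent modulo $m$. If both vectors were in
  $\Delta$, they would be equal, and so $y_i \ge \ell_i$. Then
  $y - \ell_i u_i$ would lie in $\Delta$ and hence equal $x$, giving
  $V(x) = V(y) + \ell_i g_i \ge t + \delta$. This is impossible, since
  $x \notin B$. So at least one of $(y,j)$ and $(y',i)$ is blocked.

  A triple for which $(y,j)$ is blocked is determined by this pair and
  by $i$. There are at most $s \cdot m\beta$ of these.

  For any other triple, $(y',i)$ is blocked and $z = y + \ell_j u_j$
  lies in $\Delta$. The point $z = [y' + \ell_i u_i]$ is determined by
  the pair $(y',i)$, and $z_j \ge \ell_j$. Since $w(z) \le Q$, this
  leaves at most $\min(s, Q/\delta)$ choices for $j$, after which
  $x = [y' - \ell_j u_j]$ is determined. So there are at most
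  $\min(s, Q/\delta) \cdot m\beta$ such triples. Comparing the counts
  proves the lemma.
\end{proof}

\section{Proofs of the main theorems} \label{sec: proofs}

Theorems \ref{thm: main} and \ref{thm: stability} both rest on the
next lemma. Its proof applies Lemma \ref{lem: collisions} twice: first
at all scales, to show that the median generator is large, and then at
the scale of the median generator.

\begin{lem} \label{lem: core}
  Let $k \ge 2$ be an integer with $e > 5000k$ and $D < k - 1$. Put
  $h = Q/g$ and $\eta = (k + h)/d$. Then
  \[ \eta < \frac{2.3\,k}{d}, \qquad g_k > (1 - 4\eta) g, \qquad
     D + 1 \ge (1 - 20\eta) h. \]
\end{lem}
\begin{proof}
  Note that $d \ge 5000k$.

  \emph{Step 1: $h \le d/100$.} Suppose otherwise, and put
  $b = 100Q/d$. Then $b > g$, and $b \le 100e\mu/d \le 101\mu$. Lemma
  \ref{lem: truncation} gives $\E \min(V,b) \ge 0.97\mu$.

  For $t > 0$, apply Lemma \ref{lem: collisions} with
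  $G = \{2, \ldots, e\}$, $\delta = t/2$ and
  $\ell_j = \lceil \delta/g_j \rceil$. If $V(x) \ge t$ and
  $x + \ell_j u_j \notin \Delta$, then
  $V(\tau_j x) \ge t - (\ell_j - 1) g_j > t/2$. Writing
  $p(t) = \Prob(t \le V < 3t/2)$, we conclude that
  \[ d\, p(t)^2 \le p(t) + 2 \sum_{j=2}^e \Prob\big( V(\tau_j x) > t/2 \big). \]
  Integrate over $t > 0$. Since $\int_0^\infty p(t)\,dt = \mu/3$,
  equation \eqref{eq: T} yields
  \[ d \int_0^\infty p(t)^2\,dt \le \frac{\mu}{3} + 4D\mu < 4k\mu. \]
  On the other hand,
  \[ \int_0^b p(t)\,dt = \E \big[ \min(V,b) - \min(2V/3, b) \big]
     \ge 0.97\mu - \frac{2\mu}{3} > 0.3\mu. \]
  By the Cauchy--Schwarz inequality,
  $\int_0^b p(t)^2\,dt \ge 0.09\mu^2/b \ge 0.09\mu/101$. Hence
  $0.09\,d < 404k$, which contradicts $d \ge 5000k$.

  It follows that $\eta \le 0.0102$.

  \emph{Step 2: $g_k > (1 - 4\eta)g$.} Suppose otherwise. Each of the
  at least $d/2$ indices $j$ with $g_j \ge g$ then satisfies $j > k$
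  and
  \[ \frac{1 - g_k/g_j}{k - 1 + 2Q/g_j} \ge \frac{4\eta}{2(k+h)}
     = \frac{2}{d}. \]
  Lemma \ref{lem: separated} gives $D \ge k - 1$, a contradiction.

  \emph{Step 3: $D + 1 \ge (1 - 20\eta)h$.} Let $f = \min(V,g)$ and
  $p = \Prob(g \le V < 3g/2)$. Lemma \ref{lem: truncation} gives
  \begin{equation} \label{eq: f}
    \E f \ge (1 - 2\eta)\mu.
  \end{equation}
  Averaging \eqref{eq: shallow} over the indices with $g_j \ge g$
  gives $\E[V \mathbf{1}_{V < g}] \le 2D\mu/d \le 2\eta\mu$. We also
  have the pointwise inequality
  \[ g\, \mathbf{1}_{g \le V < 3g/2} \ge 3f - 2V - V\, \mathbf{1}_{V < g}, \]
  because the right side equals $0$ for $V < g$ and $3g - 2V$ for
  $V \ge g$. Taking expectations,
  \begin{equation} \label{eq: p}
    pg \ge (1 - 8\eta)\mu.
  \end{equation}

  By Step 2, $g_k > g/2$. We may therefore apply Lemma
  \ref{lem: collisions} with $G = \{k, \ldots, e\}$, $t = g$,
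  $\delta = g/2$ and all $\ell_j = 1$. Here $s = e - k + 1$ satisfies
  $s \ge (1 - \eta)e$, and $Q/\delta = 2h \le 3\eta s$. A point
  counted in the $j$th term of $\beta$ has $\tau_j x = x$ and
  $V(x) \ge g$, so $g\beta \le \sum_j T_j = D\mu$. The lemma gives
  \[ pg\,(sp - 1) \le (1 + 3\eta) D\mu. \]
  If $sp \ge 1$, this and \eqref{eq: p} imply
  $D \ge (1 - 11\eta)(sp - 1)$, and hence
  \[ D + 1 \ge (1 - 11\eta)\, sp. \]
  The last inequality is trivial if $sp < 1$. Finally, \eqref{eq: p}
  and $e\mu \ge Q$ give $sp \ge (1 - \eta)(1 - 8\eta)h$, which
  completes Step 3.

  Since $1 - 20\eta \ge 0.796$ and $D + 1 < k$, Step 3 shows that
  $h < 1.3k$. Thus $\eta < 2.3k/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
  If $D \ge k - 1$, the first inequality holds. Otherwise Lemma
  \ref{lem: core} applies, and
  \[ D + 1 \ge (1 - 20\eta) \frac{Q}{g}
     \ge (1 - 20\eta)(1 - 4\eta) \frac{Q}{g_k}
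     \ge (1 - 24\eta) \frac{Q}{g_k}. \]
  This suffices, because $24\eta < 55.2\,k/d < 60k/e$.

  If $Q \ge 1.02\,k g_k$, the second term of the minimum is at least
  $0.988 \cdot 1.02\,k > k$. So $D \ge k - 1$, and rearranging
  \eqref{eq: defect} gives the bound on $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stability}]
  Apply Lemma \ref{lem: core} with $k = \lfloor D \rfloor + 2$. Since
  $20\eta < 46/5000 < 0.01$, we have $D + 1 \ge 0.99\,Q/g$, which is
  the first assertion.

  Put $\theta = 10k/e$. Then $4\eta < \theta$, so
  $g_j > (1 - \theta)g$ for all $j \ge k$. This excludes only
  $k - 1 \le D + 1$ generators.

  Now suppose that $g_j > (1 + \theta)g$. With $f = \min(V,g)$ we have
  \[ V\, \mathbf{1}_{V < g_j} \ge f - \frac{V - f}{\theta}, \]
  since the right side is always at most $V$ and is negative for
  $V \ge g_j$. By \eqref{eq: shallow} and \eqref{eq: f},
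  \[ T_j \ge \left( 1 - 2\eta - \frac{2\eta}{\theta} \right) \mu
     > \frac{\mu}{2}, \]
  where we used $2\eta < 0.001$ and $2\eta/\theta < 0.47$. The $T_j$
  sum to $D\mu$, so there are at most $2D$ such indices. Hence all but
  at most $3D + 1$ generators satisfy $|g_j - g| \le \theta g$, and
  $\theta \le 10(D+2)/e$.
\end{proof}

For Theorem \ref{thm: asymptotic} we need examples. They are obtained
from \eqref{eq: family} by replacing the one small generator with $k$
of them.

\begin{lem} \label{lem: examples}
  Let $2 \le k < e$ and $N \ge k$, and put $a = e - k + 1$. For all
  large $q$, the semigroup
  \[ \Lambda_q = \big\langle aN,\ a(N+1),\ \ldots,\ a(N+k-1),\
     qa + 1,\ \ldots,\ qa + a - 1 \big\rangle \]
  has embedding dimension $e$ and multiplicity $aN$. As
  $q \to \infty$, we have $g_k/c \to 0$ and $c'/c \to 1/a$.
\end{lem}
\begin{proof}
  Let $\Gamma = \langle N, \ldots, N+k-1 \rangle$, with conductor
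  $c_0$, and take $q \ge N + k$. The $k$ listed generators of $\Gamma$
  are minimal because they are less than $2N$. Below $qa$, the
  semigroup $\Lambda_q$ coincides with $a\Gamma$, so its first $k$
  listed generators are minimal. The other $a - 1$ lie in $(qa, 2qa)$
  and have distinct non-zero residues modulo $a$, so they are minimal
  as well.

  The number $qa - 1$ is not in $\Lambda_q$, while every integer at
  least $qa + ac_0$ is. Hence $qa \le c \le qa + ac_0$ and
  $q - c_0 \le c' \le q + ac_0$. Both limits follow.
\end{proof}

In these examples $D \to k - 1$, while $k$ generators are negligible
compared with the others. So the number $3D + 1$ of exceptions in
Theorem \ref{thm: stability} is optimal to within a factor of three.

\begin{proof}[Proof of Theorem \ref{thm: asymptotic}]
  (a) If $g_k/c \to 0$, then eventually $Q \ge 1.02\,k g_k$, and
  Theorem \ref{thm: main} gives $c'/c \ge 1/(e-k+1) - m/(2c)$. The
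  last term tends to zero because $m \le g_k$. Lemma
  \ref{lem: examples} supplies a sequence attaining the bound.

  (b) Exactly $e$ vectors in $\bb{N}^d$ have coordinate sum at most
  $1$, and exactly $e(e+1)/2$ have coordinate sum at most $2$. Since
  $|\Delta| = m$, the hypothesis $m > e$ implies $Q \ge 2g_2$, and the
  hypothesis $m > e(e+1)/2$ implies $Q \ge 3g_2$. Theorem
  \ref{thm: main} with $k = 2$ gives $D \ge 1 - 240/e$ in the first
  case and $D \ge 1$ in the second.

  In the second case, $c'/c \ge 1/(e-1) - m/(2c)$. Every coordinate of
  a point of $\Delta$ is at most $Q/m$, so $m \le (2 + c/m)^d$. Thus
  $m/c \to 0$ as $m \to \infty$ with $e$ fixed, and
  $\liminf_{M \to \infty} F(M,e) \ge 1/(e-1)$. Lemma
  \ref{lem: examples}, with $k = 2$ and $N$ large, shows that
  $F(M,e) \le 1/(e-1)$ for every $M$.
\end{proof}

\section{Concluding remarks} \label{sec: conclusions}

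Equation \eqref{eq: defect} can be rewritten as
\[ ec' - c = D \left( c' + \frac{m-1}{2} \right) - \frac{(e-2)(m-1)}{2}. \]
Our lower bounds on $D$ therefore improve on Wilf's inequality only
when $c'$ is large compared with $m$, and they do not remove the
possible exceptions left in \cite{Svoray}. The constant $5000$ comes
from Step 1 of Lemma \ref{lem: core} and has not been optimized. Some
restriction on $k$ is necessary in Theorem \ref{thm: asymptotic}(a),
since its conclusion for $k = e$ would contradict the elementary bound
$c' \le c/2$.

Theorem \ref{thm: stability} shows that most generators of a
near-equality case have a common size, which lies between about
$Q/(D+1)$ and $Q$. In \eqref{eq: family} and in Lemma
\ref{lem: examples}, this size is close to $Q$ for large $q$.

\begin{ques}
  Let $e \to \infty$ along a sequence of numerical semigroups with
  $D/e \to 0$. Must $g/Q$ tend to $1$?
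\end{ques}

This question contains a problem about thin additive bases. Suppose
that $A \subset \{1, \ldots, m-1\}$ has $d < m - 1$ elements, and that
every residue modulo $m$ is a sum of at most two elements of $A$. For
large $q$, the semigroup generated by $m$ and $qm + A$ has $d$ Ap\'ery
elements near $qm$ and $m - d - 1$ near $2qm$. Hence
\[ \frac{g}{Q} \to \frac12, \qquad D \to d + 1 - \frac{2m}{d+2}
   \qquad (q \to \infty). \]
A positive answer would thus show that $m$ cannot be as large as
$(\frac12 - o(1))d^2$, which to our knowledge is open.

The same construction explains the correction $240/e$ in Theorem
\ref{thm: asymptotic}(b). A lattice tiling of $\bb{Z}^{d/2}$ by Lee
spheres of radius two with cyclic quotient would have
$m = d^2/2 + d + 1$, and so would give $D \to 1 - 2/(d+2)$. Leung and
Zhou \cite{LeungZhou} proved that no such tiling exists for $d \ge 6$,
but our counting argument does not rule one out.

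\end{document}
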